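\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Cops and robbers on graphs without long holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct connected graphs with cop number 3 in which every induced cycle has length at most 5, disproving a conjecture of Sivaraman. Thus the theorems that two cops win on $2K_2$-free graphs and on $P_5$-free graphs do not extend to graphs with no hole of length at least 6, and the known upper bound of 3 for this class is exact.
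\end{abstract}

\maketitle

\section{Introduction}

In the game of cops and robbers \cite{AF,NW,Quilliot}, a team of cops chases a robber on a connected graph $G$. The cops choose their starting vertices, the robber then chooses his, and from that point the two sides play in alternation. In a turn, every member of the side playing may follow an edge or remain in place. The cops win if one of them ever shares a vertex with the robber. The least number of cops which can guarantee this is the \emph{cop number} $c(G)$ \cite{AF}.

Graphs are simple, and they are finite everywhere except in Proposition \ref{countable}. We write $P_t$, $C_t$ and $K_t$ for the path, cycle and complete graph of order $t$. The disjoint union of $G_1$ and $G_2$ is $G_1+G_2$, we abbreviate $G+G$ to $2G$, and $\overline G$ is the complement of $G$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A \emph{hole} is an induced cycle of length at least 4.

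Excluding one induced subgraph $H$ bounds the cop number only when $H$ is a disjoint union of paths \cite{JKT}. One obtains much larger classes of bounded cop number by excluding all long holes. For $t\geq 4$, let $L_t$ be the largest cop number of a connected graph with no hole of length at least $t$. The bound $L_t\leq t-2$ appears in the work of Joret, Kami\'nski and Theis \cite{JKT} and of Kosowski, Li, Nisse and Suchan \cite{KLNS}. Sivaraman saved one cop by sliding the cops along a Gy\'arf\'as path.

\begin{theorem}\cite{Sivaraman}\label{upper}
If $t\geq 4$ and $G$ is a connected graph with no hole of length at least $t$, then $c(G)\leq t-3$.
\end{theorem}

It follows that $L_4=1$ and, in view of $C_4$, that $L_5=2$. Sivaraman conjectured that from then on a further cop can be saved.

\begin{conjecture}\cite{Sivaraman}\label{generalconj}
If $t\geq 6$ and $G$ is a connected graph with no hole of length at least $t$, then $c(G)\leq t-4$.
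\end{conjecture}

He singled out the first case as a conjecture of its own.

\begin{conjecture}\cite{Sivaraman}\label{sixconj}
If $G$ is a connected graph with no hole of length at least $6$, then $c(G)\leq 2$.
\end{conjecture}

Every $2K_2$-free graph is $P_5$-free, and a $P_5$-free graph has no hole of length at least 6. The restrictions of Conjecture \ref{sixconj} to these two classes were listed as open in \cite{Sivaraman}, the first having been posed in \cite{ST}. Both have since been proved, first by Turcotte and then by Chudnovsky, Norin, Seymour and Turcotte.

\begin{theorem}\cite{Turcotte}\label{twoktwo}
Two cops win on every connected $2K_2$-free graph.
\end{theorem}

\begin{theorem}\cite{CNST}\label{pfive}
Two cops win on every connected $P_5$-free graph.
\end{theorem}

More recently, Clow \cite{Clow} improved Theorem \ref{upper} considerably for graphs in which certain short holes are excluded as well. On the side of lower bounds, Clow and Zaguia \cite{CZ} constructed, for every $k$, a random graph with cop number $k$ whose vertices are covered by $k$ cliques. Such a graph has no hole of length greater than $2k$, so $L_t\geq\lfloor (t-1)/2\rfloor$. For $t=6$ this only gives $L_6\geq 2$. Familiar graphs with cop number 3, such as the Petersen graph and the graph $K_4\times K_4$ considered in \cite{Turcotte}, contain a hole of length 6.

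Our goal is to show that $L_6=3$ (Theorem \ref{maintheorem}). This disproves Conjecture \ref{sixconj}, and with it Conjecture \ref{generalconj}. We do not determine whether the bound in Conjecture \ref{generalconj} holds for any particular $t\geq 7$.

The proof takes the method of \cite{Turcotte} and runs it in reverse. Theorems \ref{twoktwo} and \ref{pfive} are both proved by first finding a \emph{trap}, a vertex on which two cops can corner the robber, by induction on the graphs $G-N[v]$. In Section \ref{trapssection} we describe a family of sets which prevents traps from passing from such a subgraph to the whole graph, and which creates no long hole. We find such a family in Section \ref{familysection}, and in Section \ref{graphsection} we use it to build a graph with no trap at all.

\section{Traps}\label{trapssection}

For a vertex $u$ of a graph $G$, the set of neighbours of $u$ is $N(u)$, and $N[u]=N(u)\cup\{u\}$. For $Y\subseteq V(G)$, we let $N[Y]$ be the union of the sets $N[y]$ with $y\in Y$, and $G-Y$ is the graph obtained by deleting $Y$. A subscript indicates the graph when this is needed.

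The following notion is the central one in \cite{Turcotte}; the terminology goes back to \cite{Wagner}.

\begin{definition}
Let $k\geq 1$. A vertex $u$ of a graph $G$ is a \emph{$k$-trap} if $N[u]\subseteq N[Y]$ for some set $Y\subseteq V(G)\setminus\{u\}$ with $|Y|\leq k$. A \emph{trap} is a $2$-trap.
\end{definition}

It is well known that the cops cannot win without a trap. We recall the argument.

\begin{lemma}\label{notrap}
If $G$ is a connected graph with more than $k$ vertices and no $k$-trap, then $c(G)>k$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of starting vertices of $k$ cops, and pick any $u\notin Y$. As $u$ is not a $k$-trap, $N[u]\setminus N[Y]$ is non-empty, and the robber starts in this set. Suppose now that the robber is on a vertex $u$ which is neither occupied by nor adjacent to a cop, and that the cops move to $Y'$. Then $u\notin Y'$, so the robber can move to a vertex of $N[u]\setminus N[Y']$ and restore the same situation.
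\end{proof}

If infinite graphs are allowed, the absence of long holes does not produce traps, even in diameter 2.

\begin{proposition}\label{countable}
For every $k\geq 1$, there is a countably infinite graph of diameter $2$ with no $k$-trap and no hole of length at least $k+4$.
\end{proposition}

\begin{proof}
Let the vertex set be $\N=\{1,2,\dots\}$. Choose sets $Y_n\subseteq\{1,\dots,n-1\}$ of size at most $k$, in such a way that every subset of $\N$ of size at most $k$ equals $Y_n$ for infinitely many $n$. Join each $n$ to all smaller vertices except those in $Y_n$.

The vertices with $Y_n=\emptyset$ show that the diameter is 2. The largest vertex $n$ of a hole of length $\ell$ has $\ell-3$ non-neighbours in the hole, all of them in $Y_n$, so $\ell\leq k+3$. Finally, if $|Y|\leq k$ and $u\notin Y$, then any $n>u$ with $Y_n=Y$ lies in $N[u]\setminus N[Y]$.
\end{proof}

This process cannot simply be stopped after finitely many steps, since a cop on the last vertex added dominates all but $k$ vertices. The vertices which offer an escape to the robber are also available to the cops, and this is the difficulty we have to overcome.

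Let us recall how traps are found in \cite{Turcotte}. In a $2K_2$-free graph $G$, the ends of any edge of $G-N[v]$ dominate $N(v)$. Hence, if the ends of an edge trap a vertex in $G-N[v]$, they also trap it in $G$, and one can proceed by induction. It is also observed in \cite{Turcotte} that when the graphs $G-N[v]$ fail to supply suitable traps, $G$ is a natural candidate for having cop number 3.

We arrange for this failure as follows. Let $F$ be a sparse bipartite graph. Its complement $\overline F$ is the union of two cliques, so it is full of traps. We add a clique of new vertices, which we think of as exits, and for each exit we prescribe its set $W\subseteq V(F)$ of non-neighbours. We need three things: each trap of $\overline F$ must be spoiled by some exit; when a cop stands on an exit $v$, the second cop must be unable to corner the robber in what remains after deleting $N[v]$; and no two exits may lie on a hole of length 6. These requirements correspond to the three conditions below.

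\begin{definition}\label{escapedef}
Let $F$ be a graph. Two sets $W,W'\subseteq V(F)$ \emph{clash} if $F$ contains a path $p_1p_2p_3p_4$ such that
\[
p_1,p_4\in W\cap W',\qquad p_2\in W\setminus W',\qquad p_3\in W'\setminus W.
\]
A family $\W$ of subsets of $V(F)$ is an \emph{escape family} if
\begin{enumerate}[label=(E\arabic*)]
\item\label{separate} for every $u\in V(F)$ and every $Y\subseteq V(F)\setminus\{u\}$ with $|Y|\leq 2$, some $W\in\W$ satisfies $Y\subseteq W$ and $u\notin W$;
\item\label{dominate} for every $W\in\W$, every vertex of $F$ has at least two neighbours in $W$; and
\item\label{noclash} no two members of $\W$ clash.
\end{enumerate}
\end{definition}

\section{Finding an escape family}\label{familysection}

In this section, we show that some bipartite graphs of girth at least 8 have an escape family. We use a construction of Wenger \cite{Wenger}, whose short proof we include.

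\begin{lemma}\cite{Wenger}\label{girth}
For every prime $q$, there is a $q$-regular bipartite graph on $2q^3$ vertices with no cycle of length less than $8$.
\end{lemma}

\begin{proof}
Take the incidence graph between the points of $\Fq^3$ and the lines whose direction has the form $(1,a,a^2)$ with $a\in\Fq$. Each point is on $q$ of these lines and each line has $q$ points, so there are $q^3$ lines. There is no 4-cycle, as two points are on at most one line. A 6-cycle would consist of three distinct points $p_1,p_2,p_3$ and three distinct lines, one through each pair of them. These lines pairwise meet, so their directions are distinct, and hence linearly independent by the Vandermonde determinant. This contradicts $(p_2-p_1)+(p_3-p_2)+(p_1-p_3)=0$.
\end{proof}

For the rest of this section, $q$ is a sufficiently large prime and $F$ is the graph of Lemma \ref{girth}, with colour classes $S_1$ and $S_2$. Let $m=\lfloor\sqrt q\rfloor$, let $I_1$ and $I_2$ be disjoint sets of size $m$, and let $I=I_1\cup I_2$.

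Each member of our family will consist of one of the parts $B_i$ of a partition of $V(F)$, which takes care of \ref{dominate}, together with some additional vertices, which take care of \ref{separate}. The vertices which may be added to $B_i$ form a set $A_i$. To avoid clashes, we will not allow two parts to borrow from each other. We decide which part may borrow from which by a random tournament, as in Erd\H{o}s's solution of Sch\"utte's problem \cite{Erdos}.

\begin{lemma}\label{partition}
There are a partition $(B_i)_{i\in I}$ of $V(F)$ and sets $A_i\subseteq V(F)$, for $i\in I$, such that
\begin{enumerate}[label=(\alph*)]
\item\label{antisym} for all distinct $i,j\in I$, at least one of $A_i\cap B_j$ and $A_j\cap B_i$ is empty;
\item\label{twonbrs} for every $i\in I$, every vertex of $F$ has at least two neighbours in $B_i$; and
\item\label{extension} for every $s\in\{1,2\}$ and all disjoint $Y,Z\subseteq V(F)$ with $|Y|\leq 2$ and $|Z|\leq 3$, there exists $i\in I_s$ such that $Y\subseteq A_i$ and $Z\cap(A_i\cup B_i)=\emptyset$.
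\end{enumerate}
\end{lemma}

\begin{proof}
We make the following choices uniformly and independently. Every vertex $v$ receives a label $\lambda(v)\in I$. Every pair of distinct elements $i,j\in I$ receives an orientation, $i\to j$ or $j\to i$. For every $v\in V(F)$ and $i\in I$, we choose a bit $\varepsilon(v,i)\in\{0,1\}$. Set
\[
B_i=\{v:\lambda(v)=i\},\qquad A_i=\{v: i\to\lambda(v)\text{ and }\varepsilon(v,i)=1\}.
\]
Property \ref{antisym} always holds, because $A_i\cap B_j\neq\emptyset$ implies $i\to j$.

If a vertex has at most one neighbour in $B_i$, then some $q-1$ of its $q$ neighbours all have labels other than $i$. The probability that \ref{twonbrs} fails is therefore at most
\[
2q^3\cdot 2m\cdot q\left(1-\frac1{2m}\right)^{q-1}\leq 4mq^4e^{-(q-1)/(2m)}.
\]

For \ref{extension}, fix $s$, $Y$ and $Z$, and condition on the labels. Let $J=I_s\setminus\lambda(Y\cup Z)$, so that $|J|\geq m-5$. For $i\in J$, let $\mathcal E_i$ be the event that $i\to\lambda(y)$ and $\varepsilon(y,i)=1$ for all $y\in Y$, and that $\varepsilon(z,i)=0$ for all $z\in Z$. If $\mathcal E_i$ occurs, then $i$ is as required; note that $Z\cap B_i=\emptyset$ because $i\in J$. The event $\mathcal E_i$ prescribes at most two orientations and at most five bits, so it has probability at least $2^{-7}$. Since $J$ is disjoint from $\lambda(Y)$, different elements of $J$ involve different orientations and different bits, and so these events are mutually independent. There are at most $2(2q^3+1)^5$ choices for $s$, $Y$ and $Z$. The probability that \ref{extension} fails is therefore at most
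\[
2(2q^3+1)^5\left(1-2^{-7}\right)^{m-5}.
\]
As $m=\lfloor\sqrt q\rfloor$, both bounds tend to 0 when $q\to\infty$. Hence some outcome has all three properties.
\end{proof}

We fix sets $A_i$ and $B_i$ as in Lemma \ref{partition}, and specify which additions are permitted.

\begin{definition}
Let $s\in\{1,2\}$ and $i\in I_s$. A set $X\subseteq A_i$ is \emph{admissible for $i$} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{closed} $N_F(x)\cap A_i\subseteq X$ for every $x\in X\cap S_s$; and
\item\label{ends} whenever $p_1p_2p_3p_4$ is a path of $F$ with $p_1,p_4\in X$, neither $p_2$ nor $p_3$ belongs to $B_i\cup X$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{familyexists}
The family $\W$ of all sets $B_i\cup X$, where $i\in I$ and $X$ is admissible for $i$, is an escape family of $F$.
\end{proposition}

\begin{proof}
Condition \ref{dominate} follows from Lemma \ref{partition}\ref{twonbrs}.

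We next check \ref{separate}. Let $u\in V(F)$ and $Y\subseteq V(F)\setminus\{u\}$ with $|Y|\leq 2$. Suppose first that $Y\cap S_s=\emptyset$ for some $s\in\{1,2\}$. By Lemma \ref{partition}\ref{extension}, there exists $i\in I_s$ with $Y\subseteq A_i$ and $u\notin A_i\cup B_i$. The set $Y$ is admissible for $i$. Indeed, \ref{closed} is vacuous, and so is \ref{ends}, because the ends of a path of length 3 are in different colour classes. Thus $B_i\cup Y$ is the desired member of $\W$.

Otherwise $Y=\{x,y\}$ with $x\in S_1$ and $y\in S_2$. As $F$ has no cycle of length less than 8, it has at most one path of length 3 from $x$ to $y$. Let $Z$ consist of $u$ and, if this path exists, of its two internal vertices. Then $|Z|\leq 3$ and $Z\cap Y=\emptyset$, so Lemma \ref{partition}\ref{extension} gives $i\in I_1$ with $Y\subseteq A_i$ and $Z\cap(A_i\cup B_i)=\emptyset$. Let
\[
X=\{x,y\}\cup\left(N_F(x)\cap A_i\right).
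\]
Since $X\cap S_1=\{x\}$, condition \ref{closed} holds, and any path of length 3 with both ends in $X$ has $x$ as one end. The other end is not adjacent to $x$, since $F$ has no 4-cycle, so it is $y$. The internal vertices of the path are then in $Z$, and hence outside $A_i\cup B_i$. This proves \ref{ends}. So $B_i\cup X\in\W$, and this set contains $Y$ but not $u$.

It remains to check \ref{noclash}. Let $X$ and $X'$ be admissible for $i$ and $j$ respectively. Suppose that $W=B_i\cup X$ and $W'=B_j\cup X'$ clash, and let $p_1p_2p_3p_4$ be a path as in Definition \ref{escapedef}.

Consider first the case $i=j$, and let $s$ be such that $i\in I_s$. Here $B_i\subseteq W\cap W'$, so $p_2\in X\setminus X'$ and $p_3\in X'\setminus X$. In particular, both vertices are in $A_i$. They are adjacent, so one of them is in $S_s$. If $p_2\in S_s$, then \ref{closed} gives $p_3\in X$. If $p_3\in S_s$, then \ref{closed} gives $p_2\in X'$. Either way, we have a contradiction.

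Now consider the case $i\neq j$. Since $p_2\in B_i\cup X$, condition \ref{ends} shows that $p_1$ and $p_4$ are not both in $X$. Both are in $W$, so one of them is in $B_i$. This vertex is in $W'$ but not in $B_j$, so it is in $X'\subseteq A_j$. Therefore $A_j\cap B_i\neq\emptyset$. The same argument, starting from $p_3\in B_j\cup X'$, shows that $A_i\cap B_j\neq\emptyset$. This contradicts Lemma \ref{partition}\ref{antisym}.
\end{proof}

\section{A graph without traps}\label{graphsection}

In this section, $F$ is a bipartite graph with no 4-cycle and $\W$ is an escape family of $F$, as provided by Proposition \ref{familyexists}. Applying \ref{separate} to three distinct vertices, with each of them in turn in the role of $u$ and the other two forming $Y$, we see that $\W$ has at least three members different from $V(F)$. By \ref{dominate}, no member of $\W$ is empty.

We make two changes to the plan of Section \ref{trapssection}. We use $\overline{2F}$ instead of $\overline F$, so that the robber has somewhere to go when both cops stand on exits. We also attach many copies of this graph to the same clique of exits, in all possible ways, so that the exits do not become traps themselves.

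Let $T$ be a set of $2|\W|$ vertices, and let $\Pi$ be the set of all bijections $\pi:T\to\{1,2\}\times\W$. For each $\pi\in\Pi$, take two new copies $F^1_\pi$ and $F^2_\pi$ of $F$, and let
\[
D_\pi=\overline{F^1_\pi+F^2_\pi}.
\]
For $W\in\W$ and $h\in\{1,2\}$, the copy of $W$ in $F^h_\pi$ is denoted by $W^h_\pi$.

\begin{definition}
The graph $G$ is obtained from the disjoint union of the complete graph on $T$ and of all the graphs $D_\pi$ by adding the following edges. For all $\pi\in\Pi$ and $v\in T$, if $\pi(v)=(h,W)$, then $v$ is joined to every vertex of $V(F^h_\pi)\setminus W^h_\pi$.
\end{definition}

From now on, adjacency and neighbourhoods refer to $G$. We speak of \emph{$F$-neighbours} when we mean neighbours in one of the graphs $F^h_\pi$. Thus two distinct vertices of $D_\pi$ are adjacent unless they are $F$-neighbours.

\begin{lemma}\label{basicproperties}
The graph $G$ has the following properties.
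\begin{enumerate}[label=(\alph*)]
\item\label{twocliques} For every $\pi\in\Pi$, the set $V(D_\pi)$ is the union of two cliques, and every vertex of $F^1_\pi$ is adjacent to every vertex of $F^2_\pi$.
\item\label{outside} If $\pi\in\Pi$ and $x\in V(G)\setminus V(D_\pi)$, then $x$ has neighbours in at most one of $F^1_\pi$ and $F^2_\pi$. Moreover, for each $h\in\{1,2\}$, there exists $W\in\W$ such that $x$ has no neighbour in $W^h_\pi$.
\item\label{small} $G$ is connected, has diameter at most $3$, and is $P_{11}$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{twocliques} holds because $F^1_\pi+F^2_\pi$ is bipartite and has no edge between the two copies. For \ref{outside}, a vertex of $T$ has both properties by definition, and any other vertex outside $D_\pi$ has no neighbour in $D_\pi$.

For \ref{small}, condition \ref{separate} with $Y=\emptyset$ shows that every vertex outside the clique $T$ has a neighbour in $T$. So $G$ is connected and has diameter at most 3. An induced path contains at most two vertices of $T$, and if it contains two then they are consecutive. Deleting them leaves at most two subpaths. Each lies in a single $D_\pi$, and so has at most four vertices by \ref{twocliques}. Hence the path has at most ten vertices.
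\end{proof}

\begin{lemma}\label{noholes}
$G$ has no hole of length at least $6$.
\end{lemma}

\begin{proof}
Suppose that $C$ is such a hole. A clique contains at most two vertices of $C$, and if it contains two then they are consecutive. Hence $C-T$ is connected, and so it lies in $D_\pi$ for some $\pi\in\Pi$. By Lemma \ref{basicproperties}\ref{twocliques}, $C-T$ has at most four vertices. It follows that $C$ has length exactly 6, and that its vertices are, in order, $v,a,b,c,d,v'$ with $v,v'\in T$ and $a,b,c,d\in V(D_\pi)$.

The pairs $bd$, $da$ and $ac$ are not edges of $G$, so $bdac$ is a path of $F^h_\pi$ for some $h\in\{1,2\}$. Both $v$ and $v'$ have a neighbour on this path. Therefore $\pi(v)=(h,W)$ and $\pi(v')=(h,W')$ for some $W,W'\in\W$. Identify $F^h_\pi$ with $F$. The only neighbour of $v$ on the path is $a$, and the only neighbour of $v'$ on it is $d$, so
\[
b,c\in W\cap W',\qquad d\in W\setminus W',\qquad a\in W'\setminus W.
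\]
Thus $W$ and $W'$ clash, contrary to \ref{noclash}.
\end{proof}

We now exclude traps, first outside $T$ and then in $T$.

\begin{lemma}\label{notrapD}
For every $\pi\in\Pi$, no vertex of $D_\pi$ is a trap of $G$.
\end{lemma}

\begin{proof}
Let $u\in V(D_\pi)$. The two copies of $F$ play symmetric roles, so we may assume that $u\in V(F^1_\pi)$. Let $x_1,x_2\in V(G)\setminus\{u\}$, possibly equal. We must find a vertex $z\in N[u]$ outside $N[x_1]\cup N[x_2]$.

Suppose that $x_1$ and $x_2$ are both in $D_\pi$. By \ref{separate}, there exists $W\in\W$ such that $W^1_\pi$ contains $\{x_1,x_2\}\cap V(F^1_\pi)$ but not $u$. Let $z\in T$ be the vertex with $\pi(z)=(1,W)$. Its neighbours in $D_\pi$ are exactly the vertices of $V(F^1_\pi)\setminus W^1_\pi$. These include $u$, and include neither $x_1$ nor $x_2$.

Suppose next that exactly one of them is in $D_\pi$, say $x_1\in V(F^h_\pi)$ and $x_2\notin V(D_\pi)$. By Lemma \ref{basicproperties}\ref{outside}, there exists $W\in\W$ such that $x_2$ has no neighbour in $W^h_\pi$. By \ref{dominate}, $x_1$ has two $F$-neighbours in $W^h_\pi$, and neither of them is in $N[x_1]\cup N[x_2]$. Since $u\neq x_1$ and $F$ has no 4-cycle, at most one of the two is an $F$-neighbour of $u$. Choose as $z$ one which is not. Then $z$ is equal or adjacent to $u$, as required.

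Suppose finally that neither is in $D_\pi$. If neither has a neighbour in $F^1_\pi$, take $z=u$. Otherwise, we may assume that $x_1$ has a neighbour in $F^1_\pi$. By Lemma \ref{basicproperties}\ref{outside}, $x_1$ has no neighbour in $F^2_\pi$, and $x_2$ has no neighbour in $W^2_\pi$ for some $W\in\W$. Take any $z\in W^2_\pi$; it is adjacent to $u$ by Lemma \ref{basicproperties}\ref{twocliques}.
\end{proof}

\begin{lemma}\label{notrapT}
No vertex of $T$ is a trap of $G$.
\end{lemma}

\begin{proof}
Let $u\in T$ and let $x_1,x_2\in V(G)\setminus\{u\}$, possibly equal. Fix $W\in\W$ with $W\neq V(F)$. Consider the bijections $\pi\in\Pi$ which send $u$ to $(1,W)$ and send $\{x_1,x_2\}\cap T$ into $\{2\}\times\W$. These conditions can be met by prescribing the images of at most three vertices. As $|\W|\geq 3$, there are at least $(2|\W|-3)!\geq 6$ such bijections. We may therefore choose one of them for which $D_\pi$ contains neither $x_1$ nor $x_2$.

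Now neither $x_1$ nor $x_2$ has a neighbour in $F^1_\pi$, whereas $u$ is adjacent to every vertex of the non-empty set $V(F^1_\pi)\setminus W^1_\pi$. So $N[u]\not\subseteq N[x_1]\cup N[x_2]$.
\end{proof}

We can now refute Conjecture \ref{sixconj}.

\begin{theorem}\label{maintheorem}
There are infinitely many connected graphs which have cop number $3$ and no hole of length at least $6$. They can be chosen to have no trap, to have diameter at most $3$, and to be $P_{11}$-free. In particular, $L_6=3$.
\end{theorem}

\begin{proof}
For each sufficiently large prime $q$, construct $G$ from the graph $F$ and the family $\W$ of Proposition \ref{familyexists}. It has more than $2q^3$ vertices, so we obtain infinitely many graphs. By Lemma \ref{basicproperties}\ref{small}, $G$ is connected, has diameter at most 3 and is $P_{11}$-free. By Lemma \ref{noholes}, it has no hole of length at least 6. By Lemmas \ref{notrapD} and \ref{notrapT}, it has no trap, so $c(G)\geq 3$ by Lemma \ref{notrap}. Theorem \ref{upper} gives $c(G)\leq L_6\leq 3$.
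\end{proof}

\section{Further directions}

The proofs of Theorems \ref{twoktwo} and \ref{pfive} have two steps: find a trap, then drive the robber into it. For graphs with no hole of length at least 6, it is already the first step that fails. We close with some questions raised by the construction.

\begin{enumerate}
\item We now know that $L_t=t-3$ for $t\in\{4,5,6\}$. Is Theorem \ref{upper} best possible for every $t$? By Lemma \ref{notrap}, a finite version of Proposition \ref{countable} would suffice. Our method does not provide one for $k\geq 3$. When one cop occupies the clique of exits, the robber must evade the other $k-1$ without using it, and condition \ref{dominate} only deals with a single cop.
\item What is the least $r$ for which Conjecture \ref{sixconj} has a $P_r$-free counterexample? Theorems \ref{pfive} and \ref{maintheorem} give $6\leq r\leq 11$.
\item Our graphs contain very large cliques, and the clique $T$ is a cutset. Does Conjecture \ref{sixconj} hold for triangle-free graphs, or for graphs with no clique cutset?
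\item We made no attempt to keep $G$ small. What is the least order of a connected graph with cop number 3 and no hole of length at least 6?
\end{enumerate}

\end{document}
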